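# Collective entry of fractional charges at the onset of the Kagome edge liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard-core bosons with hopping $t$ and nearest neighbor repulsion $V$ on a Kagome cylinder with sharp edges a distance $L_y$ apart. Zhang and Eggert found numerically that the striped solid of this system gives way to an edge liquid, and described the onset as a filling by single strings. We locate the onset rigorously in the full model, for small $t/V$ and large cylinders. Up to an error of order $(t^2/V)\ln^2(V/t)$ it lies at $\mu=\frac2\pi gL_y+6t$, where $g=12t^3/V^2+60t^4/V^3$. A single string becomes favorable only at $\frac2\pi gL_y+4\sqrt2\,t$ and is therefore pre-empted. Fractional charges of equal chirality bind, and the first holes enter together, at least of order $(V/t)/\ln^2(V/t)$ of them. Beyond the onset we prove that the hole number follows the edge length up to a logarithm, that the two chiralities move to opposite edges, and that the superfluid density is $O(1/L_y)$.

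---

Local constraints in frustrated lattice models turn point defects into fractional charges, and the lines joining them into quantum strings. Interacting particles on the Kagome lattice near filling 1/3 are a standard example [1,2]. Zhang and Eggert [3] observed that two sharp edges freeze the bosonic system into stripes. From Monte Carlo simulations and an effective spin chain they concluded that hopping melts the stripes into an edge liquid, in which strings span the sample and carry charges $-1/2$ to opposite edges. They described the transition as second order, with strings added one at a time. Here we treat the onset rigorously in the full boson model and find that, at small hopping, the strings enter in large bundles.

Such transitions are usually located by asking when one string costs no energy. Powell [4] did this exactly for a quantum dimer model without charges, assuming that strings repel. Wang and Zhang [5] recently obtained the repulsion between two hard-core strings with fixed ends. An attraction between pinned strings was seen in simulations of Rydberg arrays [6], where interactions extend beyond nearest neighbors. The effect studied here comes instead from the motion of the string ends. The end of an isolated string moves on a tree in configuration space, which limits its kinetic energy to the Bethe lattice value $-2\sqrt2\,t$ [7,8]. We show that inside a suitable bundle it approaches the full value $-3t$. The mechanism is related to that of Nagaoka [9], and recalls the phase separation found numerically in doped dimer models [10].

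We measure energies in units of $V$ and write $L=L_y$. The Hamiltonian is

$$
H=W-tT-\mu N,\qquad W=\sum_{\langle ii'\rangle}n_in_{i'},\qquad T=\sum_{\langle ii'\rangle}(b_i^\dagger b_{i'}+{\rm h.c.}).\tag{1}
$$

Kagome sites are the links of the honeycomb lattice formed by the triangles. With $x$ taken modulo $2L_x$, there are down triangles $D(x,y)$ for even $x+y$ and up triangles $U(x,y)$ for odd $x+y$, in rows $1\le y\le L$. *Chain sites* link $D(x,y)$ to $U(x\pm1,y)$. *Apex sites* in layer $y=0,\dots,L$ link $U(x,y)$ to $D(x,y+1)$. The triangles $U(x,0)$ and $D(x,L+1)$ are fictitious and contain just one site on the edge. This gives the $3L_xL+L_x$ sites of the cylinder of Ref. [3].

In the striped state exactly the $N_0=L_x(L+1)$ apex sites are occupied. Let $n=N_0-N$ be the number of holes and $\nu_v$ the number of bosons in triangle $v$, fictitious ones included. We call $v$ a defect if $\nu_v\neq1$. Let $e$ be the number of empty triangles and $p=\sum_v(\nu_v-1)_+$. Every site lies in two triangles, so $e-p=2n$, and $p\le W=\sum_v\nu_v(\nu_v-1)/2$.

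Now mark the sites that differ from the striped state, orienting apex sites upwards and chain sites from $D$ to $U$. The net outflow is $\nu_v-1$ at a down triangle and $1-\nu_v$ at an up triangle. There are no directed cycles. The marked sites therefore split into

$$
m=\tfrac12(e+p)=n+p\le n+W\tag{2}
$$

directed strings. Each makes at most $L$ steps, to the left or right, along chain sites. The striped state is the only configuration with $n=W=0$. For $W=0$ the strings do not touch, and each runs from an empty up triangle to an empty down triangle. These are the fractional charges of the two chiralities. Their total distance from their respective edges is

$$
Y=\sum_{\text{empty }U(x,y)}y+\sum_{\text{empty }D(x,y)}(L+1-y).
$$

To state the results, put

$$
\ell=\ln(1/t),\qquad g=12t^3+60t^4,\qquad \mu_*=\frac2\pi gL+6t .
$$

Fix $\delta>0$ and an integer $K\ge3$. Throughout, $t$ is sufficiently small, the positive constants $c,C$ depend only on $\delta$ and $K$, and

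$$
L_x,L\ge \ell^3/t,\qquad \mu_*\le1-\delta,\qquad \mu\le1 .\tag{3}
$$

In particular $L\le t^{-3}$. Let $E(n)$ be the lowest energy with $n$ holes at $\mu=0$. Holes first appear at $\mu_c=\max_{n\ge1}[E(0)-E(n)]/n$. Let $n_c$ be the smallest $n$ attaining this maximum.

**(I)** *If $L_x\le t^{-K}$, then*

$$
\mu_*-Ct^2\ell^2\le\mu_c\le\mu_*+Ct^2,\tag{4}
$$

$$
E(0)-E(1)=\mu_*-(6-4\sqrt2)\,t+O(t^2),\tag{5}
$$

$$
n_c\ge\frac{c}{t\ell^2}.\tag{6}
$$

*Ground states have $n=0$ for $\mu>\mu_c$ and $n\ge n_c$ for $\mu<\mu_c$. No ground state has $0<n<n_c$.*

**(II)** *Let $L_x$ be arbitrarily large. For $\mu\ge\mu_*+Ct^2$, ground states have $|n|\le t^KL_x$. For $\eta=\mu_*-\mu$ in the range $Ct^2\ell^2\le\eta\le gL/\pi$, ground states satisfy*

$$
\frac{cL_x}{\ell}\le n\le4L_x,\qquad \frac{\langle Y\rangle}{n}\le\frac{C\eta}{g},\qquad \frac{\langle W\rangle}{n}\le C\eta,\qquad \rho_s\le\frac CL .\tag{7}
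$$

Here $\rho_s$ is the superfluid density around the cylinder. The averages are taken after the unitary transformation $e^S$ constructed next, which removes virtual charge pairs.

We begin by reducing $H$ to an effective Hamiltonian whose main error is proportional to the number of strings instead of the area. A hop from $i$ to $i'$ takes place inside a triangle $v$. It lowers $\nu_u$ and raises $\nu_w$ by one, where $u$ and $w$ are the other triangles of $i$ and $i'$. It therefore changes $W$ by $q=\nu_w-\nu_u+1$, and $T=\sum_qT_q$ with $[W,T_q]=qT_q$.

Following the standard recursion [11,12], take $S=\sum_{r=1}^{K+6}t^rS_r$. The coefficient of $t^r$ in $\tilde H=e^SHe^{-S}$ is $[S_r,W]+A_r$, where $A_r$ is known from lower orders. Let $A_r^{(q)}$ be its part that changes $W$ by $q$. The anti-Hermitian choice $S_r=\sum_{q\ne0}A_r^{(q)}/q$ leaves $h_r=A_r^{(0)}$, so

$$
\tilde H=W-\mu N+\sum_{r=1}^{K+6}t^rh_r+Z,\qquad h_1=-T_0 .
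$$

All terms generated are nested commutators of the $T_q$, and single hops commute unless they involve a common triangle. Hence $h_r=\sum_Xh_{r,X}$, where $X$ is a set of at most $r$ bonds connected through shared triangles. Each $h_{r,X}$ is bounded, real and symmetric, and conserves $N$ and $W$. Its matrix elements depend only on the occupations of the sites of $X$ and on the $\nu_v$ of the triangles that $X$ touches. The same locality bounds the $a$-fold commutator of $S$ with a local term by $(Ct)^aa!$. The expansion thus converges, and

$$
\|Z\|\le Ct^{K+7}L_xL\le\varepsilon:=Ct^{K+4}L_x .
$$

Two observations control the $h_r$. First, if $X$ touches no defect, then $h_{r,X}$ creates none. It conserves the sum of the touched $\nu_v$, and conservation of $W$ keeps each of them at most one. Second, if the touched triangles contain no marked site, then $h_{r,X}$ acts as multiplication by its value in the striped state, because that state is alone in its sector.

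We subtract these stripe values and use the fact that a symmetric matrix is bounded, above and below, by plus and minus the diagonal matrix of its absolute row sums. There are at most $(2L+1)m$ marked sites, so the orders $r\ge5$ contribute at most $Ct^5Lm\le Ct^2m$. For $r=2,3,4$, terms within a fixed distance of a defect contribute at most $Ct^2m$. So do terms within a fixed distance of an edge, since each string has only boundedly many sites there.

It remains to evaluate the orders $r=2,3,4$ far from defects and edges. A closed sequence of at most four hops uses at most two bonds, or the three bonds of one triangle. Its sites form a tree of at most four honeycomb links. The shortest honeycomb loop has six links, and every triangle in question has one occupied and two empty links. The number of such trees through a given triangle, for each shape and occupation pattern, is therefore the same as on a Bethe lattice. The diagonal energy per triangle is thus a constant, which cancels against its stripe value (compare Ref. [13]).

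An off-diagonal term shifts bosons along closed alternating loops and changes at most eight sites. There are no loops of length eight, so it flips one hexagon. To find the amplitude, keep only the bonds in a defect-free neighborhood of that hexagon. Let $P$ project on the states without defects there, and let $G=(1-P)/W$, with $W$ counted from its initial value. Since $PTP=0$, the effective Hamiltonian is related to that of Bloch [14] by a similarity transformation $Pe^{-S}P=P+t^2B_2+O(t^3)$. Both $B_2$ and $h_2$ are diagonal on these states, so the two Hamiltonians agree through fourth order. Their off-diagonal part is that of

$$
-t^3PTGTGTP-t^4PTGTGTGTP .
$$

Number the hexagon sites so that $1,3,5$ are initially occupied. At third order there are two senses of rotation and $3!$ orderings, all with denominators one. This gives the known coefficient 12 [1]. At fourth order one boson makes a detour through the outer site $o$ of a triangle, for example $1\to o\to2$, together with $3\to4$ and $5\to6$. There are 12 orderings. The four that begin with $1\to o$ and $3\to4$, in either order, pass through one state with $W=2$. All other intermediate states have $W=1$. With two senses and three choices of the boson, the coefficient is $6(8+4/2)=60$. We have shown that

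$$
\tilde H=E_s+W+\mu n-tT_0-gR+F+Z,\qquad \pm F\le Ct^2m .\tag{8}
$$

Here $E_s$ is the energy of the striped state without $Z$. The operator $R$ flips alternating hexagons whose six triangles are not defects.

We next bound the string energy and the kinetic energy in Eq. (8), in all sectors. A flip in $R$ exchanges two consecutive steps of one string. It never changes a site belonging to a defect, so the starting site and the number of steps $s$ of each string stay fixed. (Where strings meet at a defect, we join them by a fixed rule.) If the constraints between strings are dropped, each string is the open xy chain of Ref. [3], with largest eigenvalue

$$
\omega(s)=\sum_{q=1}^{\lfloor s/2\rfloor}2\cos\frac{\pi q}{s+1}\le\frac2\pi(s+1).
$$

The constraints only remove nonnegative matrix elements. Every empty triangle is the end of one string, so the sum of $L-s$ over all strings is at least $Y$. Therefore

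$$
R\le\frac2\pi\big[(L+1)m-Y\big].\tag{9}
$$

A hop in $T_0$ either involves a multiply occupied triangle or is one of at most three moves of an empty triangle. Row sums then give $T_0\le3e+Cp\le6n+CW$.

For $W=0$ and $n\ge1$ there is a sharper bound. Write $T_0=T_D+T_U$, where the two terms move the $n$ empty down triangles and the $n$ empty up triangles. An empty down triangle in row $y$ has at most one move through its apex site, which takes it to row $y-1$. A move through one of its chain sites takes it to row $y+1$ or sideways within row $y$. A sideways move requires a string in the neighboring up triangle, and that string must end above row $y$. So a charge in the highest row $y_{\max}$ containing an empty down triangle cannot move sideways.

Apply $T_D$ to the positive function $\varphi=2^{-y_{\max}/2}$. A charge in row $y_{\max}$ contributes at most $(2\cdot2^{-1/2}+2^{1/2})\varphi=2\sqrt2\,\varphi$. Any other charge contributes at most $3\varphi$. The Schur test gives $T_D\le3(n-1)+2\sqrt2$. By reflection the same holds for $T_U$, so

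$$
T_0\le6n-c_0,\qquad c_0=6-4\sqrt2\qquad(W=0,\ n\ge1).\tag{10}
$$

Combining Eqs. (2) and (8)–(10), with $\mu_+=\mu_*+Ct^2$, yields

$$
\tilde H-E_s\ge n(\mu-\mu_+)+(1-\mu_*-Ct)W+\frac{2g}{\pi}Y+c_0t\,\mathbf 1_{n\ge1}-\varepsilon .\tag{11}
$$

For $W\ge1$ the term $c_0t$ has been absorbed in $CtW$. The coefficient of $W$ is at least $\delta/2$. The lowest energy with $n=0$ is therefore within $\varepsilon$ of $E_s$. For $n<0$ we have $W\ge2|n|$, and the right side of Eq. (11) is at least $\delta|n|/2-\varepsilon$.

We now turn to trial states, all with $W=0$ and nonnegative amplitudes. Since $T_0$ and $R$ have nonnegative matrix elements, we may drop any of their terms when bounding their averages from below.

For one hole, place an even number $s\ge L-2h-1$ of steps in the middle of the cylinder, with $h=\lceil t^{-1/2}\rceil$. Put them in the half-filled xy ground state, which has fixed ends and

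$$
\omega(s)=\frac1{\sin[\pi/(2s+2)]}-1\ge\frac{2s}\pi-1 .
$$

At each end add up to $h-1$ further steps. The equal superpositions of the $2^r$ continuations of length $r$ form a chain with hopping $\sqrt2$. Each end can thus reach $\langle T_0\rangle=2\sqrt2\cos[\pi/(h+1)]\ge2\sqrt2-Ct$. The total energy is at most

$$
E_s+\mu-\mu_*+c_0t+Ct^2+\varepsilon .\tag{12}
$$

The central step is to do better with many strings. The end of a single string loses kinetic energy because the number of configurations doubles with each added step. In a bundle that occupies 2/3 of the apex sites, this number does not grow.

Let $j\ge6$ be even, and consider a *cell* with layers $0\le y\le3j$ and string positions $1\le x\le3j-1$. Let $j$ strings enter at positions $\alpha$ and $j-1$ leave at positions $\beta$. The remaining one ends at an apex site $z=(x,y)$ with $0<y<3j$. Denote the number of such configurations by $\mathcal N_{\alpha\beta}(z)$. We claim that for suitable $\alpha,\beta$ these configurations support a normalized state with

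$$
\langle T_0\rangle\ge3-C\,\frac{\ln^2j}{j^2}.\tag{13}
$$

Nonintersecting strings have a free fermion transfer matrix [15]. Its orbitals and eigenvalues are

$$
\phi_q(x)=\frac2{\sqrt{3j}}\sin\frac{\pi qx}{3j},\qquad \lambda_q=2\cos\frac{\pi q}{3j}.
$$

For $q\le j$ the orbitals are orthonormal on the even and on the odd positions separately. The Slater determinant $\Omega_r$ of the first $r\le j$ orbitals is a Vandermonde determinant in $\cos(\pi x/3j)$, multiplied by positive factors. We may therefore take it to be positive on ordered positions.

The width of the cell was chosen so that $\lambda_j=1$. Hence $\Omega_j$ and $\Omega_{j-1}$ have the same eigenvalue $\Lambda=\lambda_1\cdots\lambda_j$, and

$$
\sum_{\alpha,\beta}\Omega_j(\alpha)\,\Omega_{j-1}(\beta)\,\mathcal N_{\alpha\beta}(x,y)=\Lambda^{3j}\,\Gamma(x),\qquad
\Gamma(x)=\sum_{\gamma\not\ni x}\Omega_{j-1}(\gamma)\,\Omega_j(\gamma\cup\{x\}).
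$$

The Cauchy–Schwarz inequality gives $\Gamma(x)\le1$. Inserting the fermionic sign into the last sum cannot increase its modulus. By expansion of the determinant, the signed sum equals $\pm\phi_j(x)$. Thus $\Gamma(x)\ge|\phi_j(x)|=j^{-1/2}$ whenever $x$ is not divisible by 3.

Choose an apex site $z_0$ with $x_0=3j/2+1$ and $y_0\in\{3j/2,3j/2+1\}$. There are fewer than $9j^2$ possible $z$. Since the weights $\Omega_j\Omega_{j-1}$ are positive, some pair $\alpha,\beta$ must satisfy

$$
\sum_z\mathcal N_{\alpha\beta}(z)<9j^{5/2}\,\mathcal N_{\alpha\beta}(z_0).\tag{14}
$$

Fix this pair. Let $\psi$ give each configuration the amplitude

$$
f(z)=\big(e^{-\kappa|z-z_0|}-j^{-3}\big)_+,\qquad\kappa=\frac{3\ln j}{j},
$$

where $|\cdot|$ is the maximum norm. On the support of $f$ the charge is away from the boundary of the cell. All three of its moves are then available, stay in the cell, and preserve $\alpha$ and $\beta$. Each move shifts $z$ by at most 2, so it changes $f$ by at most $2\kappa(f+j^{-3})$, with $f$ the larger of the two values. Summing over pairs of configurations connected by a move gives

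$$
3\|\psi\|^2-\langle\psi|T_0|\psi\rangle=\sum(f-f')^2\le24\kappa^2\Big(\|\psi\|^2+j^{-6}\sum_z\mathcal N_{\alpha\beta}(z)\Big).
$$

Since $\|\psi\|^2\ge\mathcal N_{\alpha\beta}(z_0)/2$, Eq. (14) proves Eq. (13).

Cells can be joined by frozen strings. Let $\alpha_i$ and $\beta_i$ be ordered positions in two layers a distance $b$ apart, with $|\alpha_i-\beta_i|\le b$. The paths

$$
x_i(y)=\max(\alpha_i-y,\ \beta_i-b+y),\qquad0\le y\le b,\tag{15}
$$

connect them with steps $\pm1$ and do not touch.

We use this to terminate $k$ strings in stages. When $J\ge36$ strings remain, set $j=2\lfloor\sqrt J/2\rfloor$ and place $\lfloor J/j\rfloor$ cells side by side, at spacing $3j$. The fewer than $j$ leftover strings pass next to them as closely packed frozen zigzags. A stage removes between $\sqrt J-2$ and $2\sqrt J$ strings. At its entrance and at its exit, the $i$th string lies within $C\sqrt J$ of $x=3i$. By Eq. (15), successive stages can be joined in an even number $O(\sqrt J)$ of layers. The last strings, fewer than 36, end in frozen charges.

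The height of each stage is at most a constant times the number of strings it removes. The resulting *cap* therefore has height and width $O(k)$. By Eq. (13), its product state satisfies

$$
\langle T_0\rangle\ge3k-C\sum_{J=1}^k\frac{\ln^2k}{J}-C\ge3k-C\ln^3k .\tag{16}
$$

Between two caps the strings must be spread out, so that each gains its full resonance energy. A logarithmic spacing is enough. The half-filled xy ground state on $s\le L$ sites has the correlation kernel

$$
Q_{aa'}=\frac2{s+1}\sum_{q=1}^{s/2}\sin\frac{\pi qa}{s+1}\sin\frac{\pi qa'}{s+1},\qquad|Q_{aa'}|\le\frac1{|a-a'|}\quad(a\ne a').
$$

The number of right steps among the first $r$ is distributed as a sum of independent Bernoulli variables [16]. Its mean is $r/2$ and its variance is $\sum_{a\le r<a'}Q_{aa'}^2\le1+\ln s$. By Bernstein's inequality and a union bound, the string strays farther than $C\ln L$ from its axis with probability at most $L^{-4}$. Removing those configurations changes $\langle R\rangle$ by $O(1)$.

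Place $k$ such strings at spacing $C\ln L$. Join them by Eq. (15) to a cap above and a reflected cap below. The caps and connections use $O(k\ln L)$ layers, and the whole bundle has width $O(k\ln L)$. Hence

$$
\langle T_0\rangle\ge6k-C\ln^3k,\qquad\langle R\rangle\ge k\Big(\frac{2L}\pi-Ck\ln L\Big).
$$

Choose $k=\lfloor\ell/t\rfloor$. Since $\ln L\le3\ell$, the bundle fits into the cylinder by Eq. (3). Its energy exceeds $k(\mu-\mu_*)$ by at most

$$
C\big(t\ln^3k+t^3k^2\ln L+t^2k\big)\le Ckt^2\ell^2 .
$$

Bundles can be placed side by side. With $\mu_-=\mu_*-Ct^2\ell^2$, we obtain states with

$$
\langle\tilde H\rangle\le E_s+n(\mu-\mu_-)+\varepsilon\tag{17}
$$

for $n=k$, and for every multiple of $k$ up to $cL_x/\ell$.

The phase boundary follows by comparing the bounds. For $L_x\le t^{-K}$ we have $\varepsilon\le Ct^4$. Equations (11) and (17) give

$$
E(0)-E(n)\le n\mu_+-c_0t+2\varepsilon\quad(n\ge1),\qquad E(0)-E(k)\ge k\mu_--2\varepsilon .
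$$

These imply Eq. (4) and, with Eq. (12), also Eq. (5). Setting $n=n_c$ in the first inequality gives $n_c(\mu_+-\mu_c)\ge c_0t-2\varepsilon$, which proves Eq. (6).

Negative $n$ is excluded by the remark after Eq. (11). For $\mu>\mu_c$, every $n\ge1$ has higher energy than $n=0$. For $0\le n<n_c$, the energy exceeds that of $n_c$ holes by at least $(n_c-n)(\mu_c-\mu)$. At $\mu=\mu_c$ only $n=0$ and the maximizers occur. This completes the proof of (I).

We finally consider the order parameters, for arbitrary $L_x$. The ground state energy is at most $E_s+\varepsilon$. For $\mu\ge\mu_++t^2$, Eq. (11) then gives $|n|\le2\varepsilon/t^2\le t^KL_x$.

In the stated range of $\eta$, Eq. (17) gives an energy below $E_s-c\eta L_x/\ell$, because $\varepsilon\ll\eta L_x/\ell$. This excludes $n\le0$. For $n>0$, Eq. (11) bounds the same energy from below by

$$
E_s-2n\eta+\frac\delta2\langle W\rangle+\frac{2g}\pi\langle Y\rangle-\varepsilon .
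$$

The bounds on $\langle W\rangle$ and $\langle Y\rangle$ and the lower bound on $n$ follow. For the upper bound, replace Eq. (9) by $R\le L_xL$ and use $\mu-6t\ge gL/\pi$. This gives $n(gL/\pi-Ct^2)\le gLL_x+2\varepsilon$, and hence $n\le4L_x$, since $gL\ge12t^2\ell^3$.

To bound the superfluid density, multiply each hop by $e^{i\theta\Delta x}$, where $\Delta x$ is its horizontal displacement. Let $E_\theta$ be the lowest energy at the given $n$, and define $\rho_s=\limsup_{\theta\to0}(E_\theta-E_0)/(\theta^2tL_xL)$.

The recursion for $S$ is unchanged, except that each product of hops acquires a phase. A site lies midway between its two triangles, so in $h_{r,X}$ this phase is $\exp(\frac{i\theta}2\sum_vx_v\Delta\nu_v)$. It equals one unless $X$ touches a defect. In $Z$, two derivatives with respect to $\theta$ multiply a term with $r$ hops by at most $r^2$, which leaves the series bounded by $C\varepsilon$.

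Now use the ground state of $\tilde H$ at $\theta=0$ as a trial state at $\pm\theta$, and average, noting that $E_\theta=E_{-\theta}$. This gives

$$
E_\theta-E_0\le C\theta^2\big(t\langle m\rangle+\varepsilon\big).
$$

Since $\langle m\rangle\le n+\langle W\rangle\le CL_x$, we obtain $\rho_s\le C/L$, which completes the proof of (II).

In summary, the edge liquid of the full Kagome boson model sets in at $\mu=\frac2\pi gL_y+6t$, up to an error of order $t^2\ln^2(1/t)$. The defining features proposed in Ref. [3] hold beyond this point. The hole number is set by the edge length, the superfluid density is $O(1/L_y)$, and for $\eta\ll gL_y$ the two chiralities lie on average much closer to their own edges than $L_y$. The single-string description of the onset, however, fails at small hopping. It misses a binding energy of $(6-4\sqrt2)t$ per hole, and the first step in the hole number diverges as $t/V\to0$. We have not determined whether the hole density jumps as $L_x\to\infty$ at fixed $t$, since finite bundles could still enter continuously. Nor have we estimated the constants, so the simulated systems of Ref. [3], with $L_y\le24$, are not covered.

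For orientation, $\mu_*$ at $L_y=24$ equals $0.73V$ for $t=0.09V$ and $0.91V$ for $t=0.102V$. These values bracket $\mu=0.8V$, where Ref. [3] finds the solid at the first hopping and the edge liquid at the second. This comparison does not distinguish $6t$ from $4\sqrt2\,t$. A direct test would be to follow the size of the first step in particle number as $t/V$ is lowered and the sample is enlarged. With strong nearest neighbor repulsion and site-resolved imaging, optical Kagome lattices [17] could in principle be used to look for the bundles themselves.

---

[1] S. V. Isakov, S. Wessel, R. G. Melko, K. Sengupta, and Y. B. Kim, Phys. Rev. Lett. **97**, 147202 (2006).

[2] A. O'Brien, F. Pollmann, and P. Fulde, Phys. Rev. B **81**, 235115 (2010).

[3] X.-F. Zhang and S. Eggert, Phys. Rev. Lett. **111**, 147201 (2013), arXiv:1305.0003.

[4] S. Powell, *Quantum Kasteleyn transition*, arXiv:2111.14428.

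[5] C.-Y. Wang and X.-F. Zhang, *Quantum string interactions revealed by full counting statistics*, arXiv:2606.04086.

[6] W. Xu and X.-F. Zhang, *Interplay of unidirectional quantum strings in Kagome Rydberg atom array*, arXiv:2410.21135.

[7] W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970).

[8] O. Petrova, R. Moessner, and S. L. Sondhi, *Hydrogenic states of monopoles in diluted quantum spin ice*, arXiv:1501.02445.

[9] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[10] A. Ralko, F. Mila, and D. Poilblanc, Phys. Rev. Lett. **99**, 127202 (2007).

[11] A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).

[12] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[13] D. L. Bergman, R. Shindou, G. A. Fiete, and L. Balents, Phys. Rev. B **75**, 094403 (2007).

[14] C. Bloch, Nucl. Phys. **6**, 329 (1958).

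[15] M. E. Fisher, J. Stat. Phys. **34**, 667 (1984).

[16] J. B. Hough, M. Krishnapur, Y. Peres, and B. Virág, Probab. Surv. **3**, 206 (2006).

[17] G.-B. Jo *et al.*, Phys. Rev. Lett. **108**, 045305 (2012).
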